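\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{A short proof of seven partition identities of Kanade and Russell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the seven Kanade--Russell identities modulo $12$ that
were first established by Bringmann, Jennings-Shaffer, and Mahlburg. All seven
are deduced from one product formula, which follows from a first-order
recurrence. The proof needs no contour integrals, hypergeometric
transformations, or computer algebra.
\end{abstract}

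\maketitle

\section{Introduction and Statement of Results}

An identity of Rogers--Ramanujan type expresses a $q$-series as an infinite
product. The model is the pair
\[
\sum_{n\ge0}\frac{q^{n^2+\delta n}}{(q;q)_n}
=\frac{1}{(q^{1+\delta},q^{4-\delta};q^5)_\infty},\qquad \delta\in\{0,1\}.
\]
Throughout, $0<|q|<1$, and for $0\le n\le\infty$ we write
\[
(t;q)_n:=\prod_{0\le m<n}(1-tq^m),\qquad
(t_1,\dots,t_r;q)_n:=(t_1;q)_n\cdots(t_r;q)_n .
\]
The sums count partitions with difference conditions, and the products count
partitions with congruence conditions. By work of Lepowsky and Wilson
\cite{LW}, both sides can also be read off from modules of the affine Lie
algebra $A_1^{(1)}$.

Kanade and Russell \cite{KR1,KR2} conjectured many further identities of this
kind, some found by searching over difference conditions and others suggested
by the level $2$ characters of $A_9^{(2)}$. We are concerned with seven of
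them, numbered as in \cite{BJM} (where our $H_\ell$ is written $H_\ell(1)$).
With $N:=i+2j+3k$, let
\begin{align*}
H_\ell&:=\sum_{i,j,k\ge0}
\frac{(-1)^kq^{N(N-1)+3k^2+\lambda_\ell}}{(q;q)_i(q^4;q^4)_j(q^6;q^6)_k}
&&(\ell=1,2,3,6,7),\\
H_\ell&:=\sum_{i,j,k\ge0}
\frac{q^{N(N-1)/2+j^2+\lambda_\ell}}{(q;q)_i(q^2;q^2)_j(q^3;q^3)_k}
&&(\ell=10,11),
\end{align*}
where
\begin{gather*}
\lambda_1:=i+6j+6k,\qquad \lambda_2:=2i+2j+6k,\qquad
\lambda_3:=4i+6j+12k,\qquad \lambda_6:=i,\\
\lambda_7:=2i+4j+6k,\qquad \lambda_{10}:=i+2j+4k,\qquad
\lambda_{11}:=2i+4j+5k.
\end{gather*}
The following is the main theorem of Bringmann, Jennings-Shaffer, and Mahlburg.

\begin{theorem}[{\cite[Theorem 1.1]{BJM}}]\label{T:main}
We have
\begin{align}
H_1&=\frac{1}{(q,q^4,q^6,q^8,q^{11};q^{12})_\infty},\label{H1}\\
H_2&=\frac{(q^6;q^{12})_\infty}{(q^2,q^3,q^4;q^6)_\infty},\label{H2}\\
H_3&=\frac{1}{(q^4,q^5,q^6,q^7,q^8;q^{12})_\infty},\label{H3}\\
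H_6&=\frac{(q^3;q^{12})_\infty}{(q,q^2;q^4)_\infty},\label{H6}\\
H_7&=\frac{(q^9;q^{12})_\infty}{(q^2,q^3;q^4)_\infty},\label{H7}\\
H_{10}&=\frac{1}{(q;q^3)_\infty(q^3,q^6,q^{11};q^{12})_\infty},\label{H10}\\
H_{11}&=\frac{1}{(q^2;q^3)_\infty(q^3,q^6,q^7;q^{12})_\infty}.\label{H11}
\end{align}
\end{theorem}

In \cite{BJM}, the first five identities are proved by solving third-order
$q$-difference equations through a chain of substitutions, with the help of
Heine's transformation and two identities of McLaughlin and Sills. The last two
rest on certificates produced by the $q$-Zeilberger algorithm and on the
Bailey--Daum summation. Rosengren \cite{Ros} found a shorter route to the first
five. It passes through a contour integral for ${}_2\phi_1$ series, which he
derives from a residue expansion and a ${}_3\phi_2$ transformation. Two of
these five also follow from a family of multisum identities that Wang
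\cite{W2} proved with Bailey pairs. For \eqref{H10} and \eqref{H11} we know of
no proof other than the original one, and Wang's recent proof of their two
companions \cite{W1} again uses $q$-Zeilberger certificates.

Our proof uses the linear functional $L_p\colon z^n\mapsto p^{n(n-1)/2}$ and
the evident rule $L_p[zf(z)]=L_p[f(pz)]$. One application of this rule gives a
two-parameter product formula, Proposition \ref{P:key}. Three specializations
of the formula with $p=q^2$ yield \eqref{H1}--\eqref{H7}, and two with $p=q^6$
yield \eqref{H10} and \eqref{H11}. In the last two cases the certificates are
replaced by four identities between quartic polynomials. We quote only Euler's
two expansions and, for \eqref{H1}--\eqref{H3}, the triple and quintuple
product identities.

\begin{remark}
Several ingredients come from earlier work. The functional $L_p$ is a rescaling
of the Stieltjes--Wigert moment functional. It corresponds to adding a
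staircase in \cite{KR2} and to the contour integral in
\cite[Proposition 3.1]{Ros}. Proposition \ref{P:key} is equivalent to the
integral evaluation that opens \cite[Section 5]{Ros}, and the use of cube roots
of unity and of the quintuple product also follows Rosengren. The dependence
among $H_1$, $H_2$, and $H_3$ was noticed in \cite[Section 3.3]{KR2}. The
deformations $A(x)$ and $C(x)$ below, and the fact that they satisfy
\eqref{E:J}, are from \cite{BJM}. None of these results is assumed here. What
we add is the direct proof of Proposition \ref{P:key}, the extraction of $H_1$,
$H_2$, $H_3$ from a single case of it, its application to $H_{10}$ and
$H_{11}$, and the derivation of \eqref{E:J} by hand.
\end{remark}

Section \ref{S:prel} contains the product formula and uses it to solve a
functional equation. We prove \eqref{H1}--\eqref{H7} in Section \ref{S:five},
and \eqref{H10} and \eqref{H11} in Section \ref{S:two}. Section \ref{S:conc}
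comments on related identities.

\section{Preliminary Results}\label{S:prel}

\subsection{Classical identities}
Let $0<|p|<1$. Euler's expansions \cite[(II.1), (II.2)]{GR} are
\begin{equation}\label{E:euler}
\frac1{(t;p)_\infty}=\sum_{n\ge0}\frac{t^n}{(p;p)_n}\quad(|t|<1),\qquad\quad
(-t;p)_\infty=\sum_{n\ge0}\frac{p^{\binom n2}t^n}{(p;p)_n}.
\end{equation}
The triple and quintuple product identities \cite[(II.28), Exercise 5.6]{GR}
may be written, for nonzero $t\notin p^{\Z}$, as
\begin{align}
\sum_{n\in\Z}(-1)^np^{n(n-1)/2}t^n&=(t,p/t,p;p)_\infty,\label{E:triple}\\
\sum_{n\in\Z}(-1)^np^{n(3n+1)/2}\left(t^{-3n}+t^{3n+1}\right)
&=\frac{(t^2,p/t^2,p;p)_\infty}{(t,p/t;p)_\infty}.\label{E:quint}
\end{align}
When simplifying products we use $(-p;p)_\infty=1/(p;p^2)_\infty$ without
comment.

\subsection{A linear functional and a product formula}
For $f(z)=\sum_{n\ge0}f_nz^n$ holomorphic near $0$, set
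\[
L_p[f]:=\sum_{n\ge0}p^{\binom n2}f_n .
\]
If $f$ is holomorphic and bounded by $M$ on $|z|\le r$, then this series is
dominated by $M\sum_n|p|^{\binom n2}r^{-n}<\infty$. Hence $L_p$ is well
defined, and it commutes with limits and sums that converge uniformly near $0$.
Since $\binom{n+m}2=\binom n2+nm+\binom m2$, we have the \emph{shift rule}
\begin{equation}\label{E:shift}
L_p[zf(z)]=L_p[f(pz)],
\end{equation}
and, by \eqref{E:euler},
\begin{equation}\label{E:mono}
L_p\left[\frac{z^n}{(tz;p)_\infty}\right]
=p^{\binom n2}\sum_{m\ge0}\frac{p^{\binom m2}(tp^n)^m}{(p;p)_m}
=p^{\binom n2}(-tp^n;p)_\infty .
\end{equation}

\begin{proposition}\label{P:key}
For $a,b\in\C$, let
\[
f_{a,b}(z):=\frac{(az,bz;p)_\infty}{(pz;p)_\infty\,(abz^2/p;p^2)_\infty}.
\]
Then $L_p[f_{a,b}]=(-p;p)_\infty(a,b;p^2)_\infty$.
\end{proposition}

\begin{proof}
We claim that
\[
f_{a,b}(z)+az\,f_{ap,\,b/p}(z)=(1-a)f_{ap^2,\,b}(z)+a\,f_{ap,\,b/p}(pz).
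\]
Indeed, after division by
$(apz,bz;p)_\infty\big/\big((pz;p)_\infty(abpz^2;p^2)_\infty\big)$ this reads
\[
\frac{(1-az)+az(1-bz/p)}{1-abz^2/p}=\frac{(1-a)+a(1-pz)}{1-apz},
\]
and both sides equal $1$. Now apply $L_p$. The terms containing $f_{ap,\,b/p}$
cancel by \eqref{E:shift}, leaving $L_p[f_{a,b}]=(1-a)L_p[f_{ap^2,\,b}]$. By
iteration and the symmetry in $a$ and $b$,
\[
L_p[f_{a,b}]=(a,b;p^2)_n\,L_p[f_{ap^{2n},\,bp^{2n}}].
\]
As $n\to\infty$, the last factor tends to $L_p[1/(pz;p)_\infty]$, which is
$(-p;p)_\infty$ by \eqref{E:mono}.
\end{proof}

\subsection{Solving a functional equation}
The next consequence of Proposition \ref{P:key} is needed only for $H_{10}$ and
$H_{11}$.

\begin{proposition}\label{P:J}
Let $p=q^6$ and $|cp|<1$. Suppose that $J$ is an entire function with
\begin{equation}\label{E:J}
J(x)=(1+c)(1+px)J(px)-c(1+q^7x)(1+q^{11}x)J(p^2x).
\end{equation}
Then
\[
J(1)=J(0)\,\frac{(cq^7,cq^{11};q^{12})_\infty}
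{(cq^6;q^6)_\infty(q^6;q^{12})_\infty}.
\]
\end{proposition}

\begin{proof}
Set $a:=cq^7$ and $b:=cq^{11}$, so that $ab=c^2p^3$. Write
\[
J(x)=:\sum_{n\ge0}J_nx^n,\qquad J_n=:p^{\binom n2}(cp^{n+1};p)_\infty\,y_n,
\]
with $J_{-1}=y_{-1}=0$. For $n\ge1$, the coefficient of $x^n$ in \eqref{E:J}
gives
\[
(1-p^n)(1-cp^n)J_n
=p^{n-1}\big((1+c)p-(a+b)p^{n-1}\big)J_{n-1}-cp^{2n-1}J_{n-2}.
\]
Dividing by $p^{\binom n2}(cp^n;p)_\infty$, we obtain
\[
(1-p^n)y_n=\big((1+c)p-(a+b)p^{n-1}\big)y_{n-1}-\big(cp^2-abp^{n-2}\big)y_{n-2}.
\]
For the formal series $Y(z):=\sum_{n\ge0}y_nz^n$, this says that
\[
(1-pz)(1-cpz)Y(z)=(1-az)(1-bz)Y(pz).
\]
The product $y_0(az,bz;p)_\infty/(pz,cpz;p)_\infty$ satisfies the same
equation. It therefore equals $Y(z)$, because the recurrence determines every
$y_n$ from $y_0$. Since $(cpz,-cpz;p)_\infty=(abz^2/p;p^2)_\infty$, formula
\eqref{E:mono} with $t=-cp$ now gives
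\[
J(1)=\sum_{n\ge0}J_n=L_p\left[\frac{Y(z)}{(-cpz;p)_\infty}\right]
=y_0\,L_p[f_{a,b}].
\]
As $y_0=J(0)/(cp;p)_\infty$, Proposition \ref{P:key} finishes the proof.
\end{proof}

\section{Proofs for $H_1$, $H_2$, $H_3$, $H_6$, and $H_7$}\label{S:five}

In this section $f_{a,b}$ is taken with $p=q^2$, and $\omega$ denotes either
primitive cube root of unity. If $\lambda_\ell=\alpha i+\beta j+\gamma k$, then
\[
H_\ell=L_{q^2}[h_\ell],\qquad\text{where}\qquad
h_\ell(z):=\frac{(q^{\gamma+3}z^3;q^6)_\infty}
{(q^\alpha z;q)_\infty(q^\beta z^2;q^4)_\infty},
\]
as one sees by expanding the three products with \eqref{E:euler}. The
factorizations $(t^3;q^6)_\infty=(t,\omega t,\omega^2t;q^2)_\infty$ and
$(t;q)_\infty=(t,tq;q^2)_\infty$ show that
\[
\frac{(q^3z^3;q^6)_\infty}{(qz;q)_\infty}
=\frac{(\omega qz,\omega^2qz;q^2)_\infty}{(q^2z;q^2)_\infty},\qquad
\frac{(q^9z^3;q^6)_\infty}{(q^2z;q)_\infty}
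=\frac{(\omega q^3z,\omega^2q^3z;q^2)_\infty}{(q^2z;q^2)_\infty}.
\]
Consequently,
\begin{equation}\label{E:spec}
h_6=f_{\omega q,\,\omega^2q},\qquad
h_7=f_{\omega q^3,\,\omega^2q^3},\qquad
(1-\omega qz)h_2=f_{\omega q,\,\omega^2q^3}.
\end{equation}

\subsection{$H_6$ and $H_7$}
Proposition \ref{P:key} gives
\[
L_{q^2}[f_{\omega t,\,\omega^2t}]
=(-q^2;q^2)_\infty(\omega t,\omega^2t;q^4)_\infty
=\frac{(t^3;q^{12})_\infty}{(t,q^2;q^4)_\infty}.
\]
By \eqref{E:spec}, the cases $t=q$ and $t=q^3$ are \eqref{H6} and \eqref{H7}.

\subsection{$H_1$, $H_2$, and $H_3$}
From the definition, $h_3(z)=h_2(q^2z)$ and $h_1(z)=(1+qz)h_2(z)$. The shift
rule therefore gives
\[
H_3=L_{q^2}[zh_2(z)],\qquad H_1=H_2+qH_3.
\]
Applying Proposition \ref{P:key} to the last identity in \eqref{E:spec}, and
then using \eqref{E:triple}, we find that
\[
(q^2;q^2)_\infty(H_2-\omega qH_3)=(\omega q,\omega^2q^3,q^4;q^4)_\infty
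=\theta_0+\omega\theta_1+\omega^2\theta_2,
\]
where $\theta_r$ is the sum of $(-1)^mq^{2m^2-m}$ over all integers
$m\equiv r\pmod 3$. This holds for both values of $\omega$, so after
substituting $\omega^2=-1-\omega$ we may compare the coefficients of $1$ and
$\omega$. Thus
\[
H_2=\frac{\theta_0-\theta_2}{(q^2;q^2)_\infty},\qquad
qH_3=\frac{\theta_2-\theta_1}{(q^2;q^2)_\infty},\qquad
H_1=\frac{\theta_0-\theta_1}{(q^2;q^2)_\infty}.
\]
Parametrizing $m$ as indicated, we have
\begin{align*}
\theta_0-\theta_1&=\sum_{n\in\Z}(-1)^nq^{18n^2+6n}\left(q^{-3n}+q^{3n+1}\right)
&&(m=-3n,\ 3n+1),\\
\theta_0-\theta_2&=\sum_{n\in\Z}(-1)^nq^{18n^2+6n}\left(q^{-9n}+q^{9n+3}\right)
&&(m=3n,\ -3n-1),\\
\theta_2-\theta_1&=q\sum_{n\in\Z}(-1)^nq^{18n^2+6n}\left(q^{-15n}+q^{15n+5}\right)
&&(m=1-3n,\ 3n+2).
\end{align*}
These sums are \eqref{E:quint} in base $q^{12}$ with $t=q,q^3,q^5$. Hence, for
$\ell=1,2,3$ and $s:=2\ell-1$,
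\[
H_\ell=\frac{(q^{2s},q^{12-2s},q^{12};q^{12})_\infty}
{(q^2;q^2)_\infty(q^s,q^{12-s};q^{12})_\infty}.
\]
Cancelling common factors gives \eqref{H1}, \eqref{H2}, and \eqref{H3}.

\section{Proofs for $H_{10}$ and $H_{11}$}\label{S:two}

In this section $p=q^6$. Let
\[
g_{u,v,w}(z):=\frac{(-vz^2;q^2)_\infty}{(uz;q)_\infty(wz^3;q^3)_\infty},
\qquad T(u,v,w):=L_q[g_{u,v,w}].
\]
By \eqref{E:euler},
\[
T(u,v,w)=\sum_{i,j,k\ge0}
\frac{q^{N(N-1)/2+j(j-1)}u^iv^jw^k}{(q;q)_i(q^2;q^2)_j(q^3;q^3)_k}.
\]
This is an entire function, with $T(u,0,0)=(-u;q)_\infty$,
$T(q,q^3,q^4)=H_{10}$, and $T(q^2,q^5,q^5)=H_{11}$.

We obtain relations between values of $T$ from identities between polynomials.
For fixed $u,v,w$ and a polynomial $P(z)$, set
$\br{P}:=L_q[P\,g_{u,q^2v,w}]$, and abbreviate
\[
U:=(1-uz)(1-quz),\qquad V:=1+vz^2,\qquad Z:=z^2/q.
\]
Cancelling factors in $g_{u,q^2v,w}$ shows that
\begin{equation}\label{E:dict1}
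\br{U}=T(q^2u,q^2v,w),\qquad \br{UV}=T(q^2u,v,w),\qquad
\br{(1-uz)V}=T(qu,v,w).
\end{equation}
Two uses of \eqref{E:shift} give $L_q[Zf(z)]=L_q[f(q^2z)]$, and so
\begin{equation}\label{E:dict2}
\begin{gathered}
\br{Z}=T(q^2u,pv,pw),\qquad \br{VZ}=T(q^2u,q^4v,pw),\\
\br{(1-uz)Z}=T(q^3u,pv,pw).
\end{gathered}
\end{equation}
Finally, \eqref{E:shift} with $f=g_{u,v,w}$ says that
$\br{zV}=\br{(1-uz)(1-wz^3)}$. In other words,
\begin{equation}\label{E:R}
\br{R}=0,\qquad\text{where}\qquad R:=1-(1+u)z-(v+w)z^3+uwz^4 .
\end{equation}

\subsection{$H_{10}$}
Set $A(x):=T(q,q^3x,q^4x)$ and $B(x):=T(q,q^5x,q^4x)$. We claim that
\begin{align}
(1+q^5x)A(px)&=qA(x)+(1-q)B(x),\label{E:A}\\
(1+q^7x)B(px)&=qB(x)+(1-q)A(px).\label{E:B}
\end{align}
For $u=q^{-1}$ we have $U=1-(1+q^{-1})z+Z$, and multiplying out shows that
\begin{align*}
R&=qUV+(1-q)U-(1+q^2v)Z &&\text{if } u=q^{-1},\ w=qv,\\
qR&=qUV+(1-q)VZ-(1+q^2v)Z &&\text{if } u=q^{-1},\ w=v/q.
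\end{align*}
Take $v=q^3x$ in the first line and $v=q^5x$ in the second, and apply
$\br{\,\cdot\,}$. By \eqref{E:dict1}--\eqref{E:R}, the results are \eqref{E:A}
and \eqref{E:B}.

Now multiply \eqref{E:B} by $1-q$ and eliminate $B$ with \eqref{E:A}. This
gives
\[
q^2A(x)=\big(q(1+q^5x)+q(1+q^7x)+(1-q)^2\big)A(px)
-(1+q^7x)(1+q^{11}x)A(p^2x).
\]
The coefficient of $A(px)$ equals $(1+q^2)(1+px)$, so $A$ satisfies \eqref{E:J}
with $c=q^{-2}$. Since $A(0)=1/(q;q^2)_\infty$, Proposition \ref{P:J} yields
\[
H_{10}=A(1)=\frac{(q^5,q^9;q^{12})_\infty}
{(q;q^2)_\infty(q^4;q^6)_\infty(q^6;q^{12})_\infty}
=\frac1{(q,q^3,q^4,q^6,q^7,q^{10},q^{11};q^{12})_\infty},
\]
which is \eqref{H10}.

\subsection{$H_{11}$}
Set $C(x):=T(q^2,q^5x,q^5x)$ and $D(x):=T(q,q^5x,q^5x)$. We claim that
\begin{align}
q^2(1+q^5x)C(px)&=C(x)-(1-q)D(x),\label{E:C}\\
(1+q^7x)D(px)&=D(x)-(1-q)q^6x\,C(px).\label{E:D}
\end{align}
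This time, multiplying out shows that
\begin{align*}
qR&=UV-(1-q)(1-uz)V-q^2(1+v)Z &&\text{if } u=1,\ w=v,\\
R&=UV-(1-q)qv(1-uz)Z-(1+q^2v)Z &&\text{if } u=q^{-1},\ w=v.
\end{align*}
Taking $v=q^5x$ and applying $\br{\,\cdot\,}$ gives \eqref{E:C} and
\eqref{E:D}.

Multiplying \eqref{E:D} by $1-q$ and eliminating $D$ with \eqref{E:C}, we get
\[
C(x)=\big(q^2(1+q^5x)+(1+q^7x)+(1-q)^2q^6x\big)C(px)
-q^2(1+q^7x)(1+q^{11}x)C(p^2x).
\]
The coefficient of $C(px)$ again equals $(1+q^2)(1+px)$, so $C$ satisfies
\eqref{E:J} with $c=q^2$. Since
$C(0)=(-q^2;q)_\infty=1/\big((1-q^2)(q^3;q^2)_\infty\big)$, Proposition
\ref{P:J} yields
\[
H_{11}=C(1)=\frac{(q^9,q^{13};q^{12})_\infty}
{(q^3;q^2)_\infty(q^2;q^6)_\infty(q^6;q^{12})_\infty}
=\frac1{(q^2,q^3,q^5,q^6,q^7,q^8,q^{11};q^{12})_\infty}.
\]
This is \eqref{H11}, and the proof of Theorem \ref{T:main} is complete. \qed

\section{Concluding Remarks}\label{S:conc}

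The proof shows that the four asymmetric products in Theorem \ref{T:main} have
a common source in $(a,b;p^2)_\infty$. The ratio $b/a$ is a cube root of $1$
for $H_6$ and $H_7$, and a cube root of $p^2$ for $H_{10}$ and $H_{11}$. The
functional equations that Wang \cite{W1} obtained for the companions of
\eqref{H10} and \eqref{H11} are, after replacing $x^2$ by $x$, the cases
$c=q^{-4}$ and $c=q^4$ of \eqref{E:J}. Proposition \ref{P:J} therefore applies
to them as well.

The series $H_4$, $H_5$, $H_8$, and $H_9$ of \cite{BJM} are not part of Theorem
\ref{T:main}, and we have not treated them. They were reduced to single sums in
\cite{BJM} and evaluated by Rosengren \cite{Ros} using Askey--Wilson
polynomials. It would be interesting to know whether the shift rule also gives
short proofs in those cases.

\end{document}
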